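\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\cE{{\mathcal E}}
\def\bx{{\mathbf x}}
\def\bo{{\mathbf 0}}

\begin{document}
\title{Symmetric exclusion as a catalyst:\\
a short proof of the large diffusion asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\partial u/\partial t=\kappa\Delta u+\xi u$ on $\Z^d$,
with $\xi$ simple symmetric exclusion in equilibrium at density $\rho$. G\"artner,
den Hollander and Maillard proved that for $d\geq4$ every annealed Lyapunov exponent
of $u$ equals $\rho+\rho(1-\rho)G_d/(2d\kappa)+o(1/\kappa)$ as $\kappa\to\infty$,
where $G_d$ is the expected time that simple random walk spends at its starting point.

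In this paper we give a short proof. It consists of a summation by parts in the
Rayleigh--Ritz formula, an elementary inequality for the Bernoulli measure, and a
truncation of the Green function. It treats all moments at once, and improves the
error to $O(\kappa^{-2}\log\kappa)$ for $d=4$ and $O(\kappa^{-2})$ for $d\geq5$.
The same estimates recover the qualitative results of these authors for general
symmetric kernels.
\end{abstract}

\section{Introduction and main results}
\label{S1}

\subsection{Model}

Let $u$ solve the parabolic Anderson equation
\begin{equation}
\frac{\partial}{\partial t}u(x,t)=\kappa\Delta u(x,t)+\xi_t(x)u(x,t),
\qquad u(\cdot,0)\equiv1,\qquad x\in\Z^d,\ t\geq0.
\end{equation}
Here $\kappa\geq0$ and $\Delta=\sum_e\nabla_e$, where $\nabla_ea(x)=a(x+e)-a(x)$ and
$e$ always runs over the $2d$ unit vectors of $\Z^d$. One thinks of $u$ as the
concentration of a diffusing \emph{reactant}, which multiplies wherever it meets the
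\emph{catalyst} $\xi$.

\subsection{Symmetric exclusion and Lyapunov exponents}

Let $q$ be the step distribution of an irreducible symmetric random walk on $\Z^d$,
with $q(0)=0$. Our catalyst is the Markov process on $\Omega=\{0,1\}^{\Z^d}$ with
generator
\begin{equation}
LF=\sum_{\{y,z\}\subset\Z^d}q(y-z)\,[F^{y,z}-F],
\end{equation}
where $F^{y,z}(\eta)$ is the value of $F$ after $\eta(y)$ and $\eta(z)$ are swapped.
It starts from the Bernoulli product measure $\nu$ with density $\rho\in(0,1)$, which
is reversible. The \emph{annealed Lyapunov exponents} are
\begin{equation}\label{lyap}
\lambda_p(\kappa)=\lim_{t\to\infty}\frac1{pt}\log\E\big(u(0,t)^p\big),\qquad p\in\N.
\end{equation}
Since $u\leq e^t$, we have $\lambda_p\leq1$, and by Jensen's inequality $\lambda_p$
is non-decreasing in $p$.

Write $q_t$ for the law at time $t$ of the $q$-walk that starts at $0$ and jumps at
rate $1$. In the transient case, $G(z)=\int_0^\infty q_t(z)\,dt$ is its Green function.
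For \emph{simple} random walk,
\begin{equation}\label{SRW}
q(e)=\frac1{2d}\quad\text{for every unit vector }e,
\end{equation}
we put $G_d=G(0)$.

\subsection{Main theorems}

Our aim is a simple proof of the limit \eqref{limit} below, which is the main result
of G\"artner, den Hollander and Maillard \cite{GHM07} (their Theorem 4). Put
$\ell(\kappa)=\log\kappa$ if $d=4$ and $\ell(\kappa)=1$ if $d\geq5$.

\begin{theorem}\label{T1}
Let $d\geq4$ and let $q$ be given by \eqref{SRW}. For all $\rho\in(0,1)$ and $p\in\N$,
\begin{equation}\label{limit}
\lim_{\kappa\to\infty}2d\kappa\,[\lambda_p(\kappa)-\rho]=\rho(1-\rho)G_d.
\end{equation}
More precisely, there is a $C=C(d)$ such that, if $\kappa\geq2$ and
$\kappa\geq Cp\,\ell(\kappa)$, then
\begin{equation}\label{rate}
\Big|\lambda_p(\kappa)-\rho-\frac{\rho(1-\rho)G_d}{2d\kappa}\Big|
\leq\frac{Cp\,\ell(\kappa)}{\kappa^2}.
\end{equation}
\end{theorem}

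The other three theorems of \cite{GHM07} follow with little extra work. We collect
them in one statement.

\begin{theorem}\label{T2}
Let $d\geq1$, $\rho\in(0,1)$ and $p\in\N$, and let $q$ be irreducible and symmetric.\\
(i) The limit \eqref{lyap} exists, and is a finite, continuous, convex and
non-increasing function of $\kappa\in[0,\infty)$.\\
(ii) For recurrent $q$, $\lambda_p\equiv1$.\\
(iii) For transient $q$, the function $\lambda_p$ takes values in $(\rho,1)$ and
decreases strictly to $\rho$. Moreover, $\lambda_p(0)<\lambda_{p+1}(0)$.
\end{theorem}

\subsection{Discussion}

A limit of the type \eqref{limit} was obtained by G\"artner and den Hollander
\cite{GH06} for a catalyst of independent random walks. For exclusion, the only proof
we know of is the one in \cite{GHM07}, Section 4. There an exponential martingale
splits the problem into a quadratic part and a remainder. The quadratic part is
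handled with occupation time large deviations, a decoupling of half-spaces and a
comparison with independent walks. The remainder needs the same comparison, followed
by Fourier expansions and path estimates from \cite{GH06}. The sequel \cite{GHM09},
which finds an additional polaron term in $d=3$, quotes the estimate of the quadratic
part from \cite{GHM07}.

The proof below uses none of these tools. All the information that the upper bound
needs about the catalyst is in Lemma \ref{key}, which comes from the triangle and
Cauchy--Schwarz inequalities. Apart from standard semigroup theory, the only result we
quote is the classical asymptotics \eqref{green} of the lattice Green function.

Several ideas are borrowed. The variational formula, which we reprove, is from
\cite{GHM07}. So are the use of an approximate solution of a Poisson equation and the
use of test functions that are affine in $\eta$. The summation by parts in Section
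\ref{S2.3} is a lattice form of the commutator estimate of Lieb and Yamazaki
\cite{LY58}, which Lieb and Thomas \cite{LT97} used in replacing large deviation
arguments for the polaron by operator bounds. In Section \ref{S2.4}, Step 1 compares
single-site gradients through exchanges, a familiar device for Kawasaki dynamics
(cf.\ Bertini and Zegarlinski \cite{BZ99}), and gives an analogue of the
Hoffmann-Ostenhof inequality \cite{HO77}. Step 3 is a version of the computation behind
the Skorohod isometry for Bernoulli variables (see Privault \cite{P08}).

\subsection{Heuristics behind Theorem \ref{T1}}

Let $g=G/(2d)$, so that $-\Delta g=\delta_0$, and freeze the catalyst in a configuration
$\eta$. Perturbation theory suggests that the top eigenfunction of $\kappa\Delta+\eta$
is close to $1+\psi/\kappa$, with $\psi=g*(\eta-\rho)$. The gain over $\rho$ is
$\frac1{2\kappa}\sum_e(\nabla_e\psi)^2$, whose mean under $\nu$ is
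$\rho(1-\rho)g(0)/\kappa$. This agrees with \eqref{limit}.

We have to show that the catalyst cannot do better by leaving equilibrium. Its response
to a potential $\sum_zb(z)[\eta(z)-\rho]$ turns out to be controlled by the Coulomb
energy of $|b|$. Cut off $g$ at distance $R$. This leaves a unit charge near the sphere
of radius $R$, whose energy $R^{2-d}$ should be $o(1/\kappa)$. It also leaves a gradient
with energy of order $\sum_{1\leq|z|\leq R}|z|^{4-2d}$, which should be $o(\kappa)$. For
$d\geq4$ both demands are easily met. For $d=3$ they read $R\gg\kappa$ and
$R\ll\kappa$, which is consistent with the extra term in \cite{GHM09}.

\subsection{Outline}

Section \ref{S2} bounds $\lambda_p$ from both sides in terms of an arbitrary finitely
supported function $\chi$. In Section \ref{S3} we take for $\chi$ a truncated Green
function and obtain Theorem \ref{T1}. Section \ref{S4}, which is not needed for
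Theorem \ref{T1}, proves Theorem \ref{T2}.

\section{Lyapunov exponents: general bounds}
\label{S2}

Section \ref{S2.1} reduces the problem to a quadratic form in one space variable.
Sections \ref{S2.2} and \ref{S2.3} give the lower and the upper bound, the latter
subject to a lemma that is proved in Section \ref{S2.4}.

We abbreviate $\bar\eta(z)=\eta(z)-\rho$ and $\sigma^2=\rho(1-\rho)$. The symbols
$(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\nu)$, with counting measure in the space
variables when these are present. For a cylinder function $F$,
\begin{equation}
\cE(F)=(F,-LF)=\frac12\sum_{\{y,z\}}q(y-z)\,\|F^{y,z}-F\|^2.
\end{equation}
The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $\ell^2(\Z^d)$, and
$*$ is convolution on $\Z^d$. For finitely supported $a\colon\Z^d\to\R$, put
\begin{equation}
\begin{aligned}
D(a)&=\langle a,-\Delta a\rangle=\frac12\sum_e\|\nabla_ea\|_2^2,\\
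D_q(a)&=\langle a,a-q*a\rangle=\sum_{\{y,z\}}q(y-z)\,[a(y)-a(z)]^2.
\end{aligned}
\end{equation}

\subsection{Variational formula}
\label{S2.1}

Call a function of $(\eta,\bx)\in\Omega\times(\Z^d)^p$ \emph{local} if it is a cylinder
function of $\eta$ and vanishes for all but finitely many $\bx=(x_1,\dots,x_p)$. The
closure of $L$ on cylinder functions is self-adjoint in $L^2(\nu)$ and generates the
semigroup of $\xi$ (Liggett \cite{L85}, Sections I.3 and IV.4). With $\Delta_i$ acting
on $x_i$, the bounded perturbation
\begin{equation}\label{H}
H_p=L+\sum_{i=1}^p\big[\kappa\Delta_i+\bar\eta(x_i)\big]
\end{equation}
is therefore self-adjoint, and the local functions form a core.

\begin{proposition}\label{var}
The limit \eqref{lyap} exists for all $\kappa\geq0$ and $p\in\N$, and
\begin{equation}\label{RR}
p\,[\lambda_p(\kappa)-\rho]=\sup\big\{(f,H_pf)\colon f\text{ local},\ \|f\|=1\big\}.
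\end{equation}
\end{proposition}

\begin{proof}
The supremum, say $\mu$, is the top of the spectrum of $H_p$. Let $X_1,\dots,X_p$ be
walks with generator $\kappa\Delta$, started from $\bx$ and independent of each other
and of $\xi$. The Feynman--Kac formula and the reversibility of $\xi$ give
\[
M_t(\bx):=e^{-p\rho t}\,\E\prod_{i=1}^pu(x_i,t)
=\E_{\bx}\exp\Big[\int_0^t\sum_{i=1}^p\big[\xi_s(X_i(s))-\rho\big]\,ds\Big].
\]
By H\"older's inequality and shift invariance, $M_t(\bx)\leq M_t(\bo)$. If $f$ is local,
with $\|f\|=1$ and spatial support $K$, then Jensen's inequality for the spectral measure
of $f$ and the Feynman--Kac formula for $e^{tH_p}$ yield
\[
e^{t(f,H_pf)}\leq(f,e^{tH_p}f)\leq\|f\|_\infty^2\sum_{\bx\in K}M_t(\bx)
\leq\|f\|_\infty^2\,|K|\,M_t(\bo).
\]
Conversely, let $K_t=[-t^2,t^2]^{dp}\cap\Z^{dp}$. The total number of jumps of the walks
up to time $t$ is Poisson with mean $2dp\kappa t$, so it exceeds $t^2$ with probability
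at most $e^{-t^2+O(t)}$. Hence
\[
M_t(\bo)\leq(1_{\{\bo\}},e^{tH_p}1_{K_t})+e^{-t^2+O(t)}
\leq|K_t|^{1/2}e^{\mu t}+e^{-t^2+O(t)}.
\]
The two bounds show that $t^{-1}\log M_t(\bo)\to\mu$.
\end{proof}

For a local function $f$ of a single space variable, write $f_x=f(\cdot,x)$ and
\begin{equation}\label{A}
A_p(f)=\sum_x\Big[(f_x,\bar\eta(x)f_x)-\frac\kappa2\sum_e\|\nabla_ef_x\|^2
-\frac1p\,\cE(f_x)\Big].
\end{equation}
Then, with suprema over such functions,
\begin{equation}\label{sandwich}
\sup_{\|f\|=1}A_1(f)\ \leq\ \lambda_p(\kappa)-\rho\ \leq\ \sup_{\|f\|=1}A_p(f).
\end{equation}
Indeed, the left-hand side is $\lambda_1-\rho$. For the second inequality, note that
$H_p$ is the sum of the $p$ operators $\frac1pL+\kappa\Delta_i+\bar\eta(x_i)$, each of
which has quadratic form $A_p$ when the variables $x_j$, $j\neq i$, are held fixed.

\subsection{Lower bound}
\label{S2.2}

For finitely supported $\chi\colon\Z^d\to\R$, put
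\begin{equation}\label{psi}
\psi_x=(\chi*\bar\eta)(x),\qquad h=\delta_0+\Delta\chi.
\end{equation}

\begin{proposition}\label{lower}
For all $\kappa\geq0$, $p\in\N$ and finitely supported $\chi$,
\begin{equation}
\lambda_p(\kappa)-\rho\geq\sigma^2\big[2\chi(0)-\kappa D(\chi)-4\|\chi\|_2^2\big].
\end{equation}
\end{proposition}

\begin{proof}
The variables $\bar\eta(z)$ are independent and centered, with variance $\sigma^2$ and
third moment $\sigma^2(1-2\rho)$. Hence $F_x=1+\psi_x$ satisfies
\begin{align*}
\|F_x\|^2&=1+\sigma^2\|\chi\|_2^2,
&(F_x,\bar\eta(x)F_x)&=\sigma^2\big[2\chi(0)+(1-2\rho)\chi(0)^2\big],\\
\cE(F_x)&=\sigma^2D_q(\chi)\leq2\sigma^2\|\chi\|_2^2,
&\tfrac12\textstyle\sum_e\|\nabla_eF_x\|^2&=\sigma^2D(\chi).
\end{align*}
Insert $f_x=1_Q(x)F_x$, with $Q$ a cube, into $A_1(f)\leq(\lambda_p-\rho)\|f\|^2$. Bonds
that leave $Q$ contribute $o(|Q|)$. Dividing by $|Q|$ and letting $Q\uparrow\Z^d$, we get
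\[
(\lambda_p-\rho)\big(1+\sigma^2\|\chi\|_2^2\big)
\geq\sigma^2\big[2\chi(0)-\kappa D(\chi)-3\|\chi\|_2^2\big].
\]
The claim follows because $\lambda_p-\rho\leq1$.
\end{proof}

\subsection{Upper bound}
\label{S2.3}

In the rest of Section \ref{S2}, $q$ is transient. For finitely supported
$b\colon\Z^d\to\R$, define the energy
\begin{equation}
W(b)=\sum_{y,z}|b(y)|\,G(y-z)\,|b(z)|.
\end{equation}

\begin{proposition}\label{upper}
Let $\chi$ be finitely supported, let $h$ be as in \eqref{psi}, and let $B>0$ satisfy
$B\geq8\sum_eW(\nabla_e\chi)$. For all $p\in\N$ and $\kappa>pB$,
\begin{equation}
\lambda_p(\kappa)-\rho\leq\frac{\sigma^2D(\chi)}{\kappa-pB}+4p\,W(h).
\end{equation}
\end{proposition}

This rests on the following lemma. The coefficient $\sigma\|b\|_2$ in \eqref{quad} is
exact for $F\equiv1$, which is why we will obtain the sharp constant in \eqref{limit}.

\begin{lemma}\label{key}
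Let $b$ be finitely supported, $x\in\Z^d$ and $\Phi=(b*\bar\eta)(x)$. For every cylinder
function $F$,
\begin{align}
|(F,\Phi F)|&\leq\|F\|\sqrt{8W(b)\,\cE(F)},\label{lin}\\
\|\Phi F\|&\leq\sigma\|b\|_2\,\|F\|+\sqrt{8W(b)\,\cE(F)}.\label{quad}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $f$ be local. By \eqref{psi},
\begin{equation}\label{split}
\bar\eta(x)=-\Delta\psi_x+(h*\bar\eta)(x).
\end{equation}
For the first term we sum by parts at fixed $\eta$:
\begin{equation}\label{parts}
\begin{aligned}
\sum_x(-\Delta\psi_x)f_x^2
&=\frac12\sum_{x,e}(\nabla_e\psi_x)(\nabla_ef_x)(f_x+f_{x+e})
=\sum_{x,e}(\nabla_e\psi_x)(\nabla_ef_x)f_x\\
&\leq\frac\kappa2\sum_{x,e}(\nabla_ef_x)^2+\frac1{2\kappa}\sum_{x,e}(f_x\nabla_e\psi_x)^2.
\end{aligned}
\end{equation}
The second equality uses the substitution $(x,e)\mapsto(x+e,-e)$. Apply \eqref{quad}
with $b=\nabla_e\chi$, and square it by means of
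$(r+s)^2\leq r^2/(1-\theta)+s^2/\theta$ with $\theta=pB/\kappa\in(0,1)$. This gives
\begin{equation}\label{grad}
\begin{aligned}
\frac1{2\kappa}\sum_e\|f_x\nabla_e\psi_x\|^2
&\leq\frac{\sigma^2D(\chi)}{\kappa(1-\theta)}\,\|f_x\|^2+\frac{B}{2\kappa\theta}\,\cE(f_x)\\
&=\frac{\sigma^2D(\chi)}{\kappa-pB}\,\|f_x\|^2+\frac1{2p}\,\cE(f_x).
\end{aligned}
\end{equation}
For the second term in \eqref{split}, we use \eqref{lin} with $b=h$:
\begin{equation}\label{rest}
\big(f_x,(h*\bar\eta)(x)f_x\big)\leq\|f_x\|\sqrt{8W(h)\,\cE(f_x)}
\leq4p\,W(h)\,\|f_x\|^2+\frac1{2p}\,\cE(f_x).
\end{equation}
Integrate \eqref{parts} over $\eta$, and substitute (\ref{split}--\ref{rest}) into
\eqref{A}. Both Dirichlet terms cancel, and what remains is
\[
A_p(f)\leq\Big[\frac{\sigma^2D(\chi)}{\kappa-pB}+4p\,W(h)\Big]\|f\|^2.
\]
Now use \eqref{sandwich}.
\end{proof}

\subsection{Proof of Lemma \ref{key}}
\label{S2.4}

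\begin{proof}
Replacing $b$ by $b(x-\cdot)$ changes neither $\|b\|_2$ nor $W(b)$, so we may take
$\Phi=\sum_zb(z)\bar\eta(z)$. Let $\Pi_z$ denote integration over the single coordinate
$\eta(z)$. The $\Pi_z$ are commuting orthogonal projections in $L^2(\nu)$. Put
\[
v(z)=\|(1-\Pi_z)F\|,\qquad S=\sum_z|b(z)|\,v(z).
\]
The function $v$ has finite support, and measures how much $F$ depends on each site.

\medskip\noindent
\underline{Step 1:} We show that
\begin{equation}\label{S}
2S\leq\sqrt{8W(b)\,\cE(F)}.
\end{equation}
Since $\nu$ is exchangeable, $v(y)=\|(1-\Pi_z)F^{y,z}\|$. The triangle inequality
therefore gives $|v(y)-v(z)|\leq\|F^{y,z}-F\|$, and so
\begin{equation}\label{HO}
D_q(v)\leq2\,\cE(F).
\end{equation}
The function $G$ is bounded and positive definite, because $q_t=q_{t/2}*q_{t/2}$ and
$q_{t/2}$ is symmetric. Apply the Cauchy--Schwarz inequality for the form
$\langle a,G*a'\rangle$ on $\ell^1(\Z^d)$ to $a=|b|$ and $a'=v-q*v$. Since $G*a'=v$, it reads
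\begin{equation}\label{CS}
\langle|b|,v\rangle^2\leq W(b)\,D_q(v).
\end{equation}
Together with \eqref{HO}, this proves \eqref{S}.

\medskip\noindent
\underline{Step 2:} We have $\int\bar\eta(z)(\Pi_zF)^2\,d\nu=0$ and $|\bar\eta(z)|\leq1$. Hence
\[
|(F,\bar\eta(z)F)|=\Big|\int\bar\eta(z)\,(F-\Pi_zF)(F+\Pi_zF)\,d\nu\Big|\leq2v(z)\|F\|.
\]
Thus $|(F,\Phi F)|\leq2S\|F\|$, and \eqref{lin} follows from \eqref{S}.

\medskip\noindent
\underline{Step 3:} Put $T_z=\bar\eta(z)\Pi_zF$. Then
\[
\|\bar\eta(z)F-T_z\|\leq v(z),\qquad\|T_z\|=\sigma\|\Pi_zF\|\leq\sigma\|F\|,\qquad\Pi_zT_z=0.
\]
For $y\neq z$, moving the projections across the inner product gives
\[
(T_y,T_z)=\big((1-\Pi_y)T_y,(1-\Pi_z)T_z\big)=\big((1-\Pi_z)T_y,(1-\Pi_y)T_z\big).
\]
Here $(1-\Pi_z)T_y=\bar\eta(y)\Pi_y(1-\Pi_z)F$ has norm at most $v(z)$, and likewise
$(1-\Pi_y)T_z$ has norm at most $v(y)$. So $|(T_y,T_z)|\leq v(y)v(z)$, and
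\[
\|\Phi F\|\leq\Big\|\sum_zb(z)T_z\Big\|+S
\leq\big(\sigma^2\|b\|_2^2\|F\|^2+S^2\big)^{1/2}+S
\leq\sigma\|b\|_2\|F\|+2S.
\]
By \eqref{S}, this is \eqref{quad}.
\end{proof}

\section{Lyapunov exponents: simple random walk in $d\geq4$}
\label{S3}

Throughout this section $d\geq4$, $\kappa\geq2$, $q$ is given by \eqref{SRW}, and
constants depend only on $d$. Section \ref{S3.1} derives Theorem \ref{T1} from a
deterministic lemma, whose proof is in Section \ref{S3.2}.

\subsection{Proof of Theorem \ref{T1}}
\label{S3.1}

Recall that $g=G/(2d)$ satisfies $-\Delta g=\delta_0$. We choose
\begin{equation}\label{chi}
\chi=\max\{g-\kappa^{-2},0\}.
\end{equation}

\begin{lemma}\label{trunc}
The function $\chi$ has finite support. With $h=\delta_0+\Delta\chi$ and a constant $C_0>0$:\\
(i) $D(\chi)\leq\chi(0)$ and $W(h)\leq2d\kappa^{-2}$;\\
(ii) $\|\chi\|_2^2\leq C_0\ell(\kappa)$ and $8\sum_eW(\nabla_e\chi)\leq C_0\ell(\kappa)$.
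\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $B=C_0\ell(\kappa)$, and note that $g(0)-\kappa^{-2}\leq\chi(0)\leq g(0)$.
Proposition \ref{lower}, applied to $\chi/\kappa$, gives
\[
\lambda_p(\kappa)-\rho\geq\sigma^2\Big[\frac{\chi(0)}\kappa-\frac{4B}{\kappa^2}\Big]
\geq\frac{\sigma^2g(0)}\kappa-\frac{1+B}{\kappa^2}.
\]
If $\kappa\geq2pB$, then Proposition \ref{upper}, applied to $\chi$, gives
\[
\lambda_p(\kappa)-\rho\leq\frac{\sigma^2g(0)}{\kappa-pB}+\frac{8dp}{\kappa^2}
\leq\frac{\sigma^2g(0)}\kappa+\frac{p\,[g(0)B+8d]}{\kappa^2}.
\]
In both lines we used $\sigma^2\leq\frac14$. Since $g(0)=G_d/(2d)$, this proves
\eqref{rate}, and hence \eqref{limit}.
\end{proof}

\subsection{Proof of Lemma \ref{trunc}}
\label{S3.2}

\begin{proof}
For $d\geq3$ there is a $c_d>0$ such that
\begin{equation}\label{green}
g(z)=c_d|z|^{2-d}+O(|z|^{-d}),\qquad|z|\to\infty,
\end{equation}
with $|z|$ the Euclidean norm (Lawler and Limic \cite{LL10}, Theorem 4.3.1). Write
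$[z]=1+|z|$. Since $\chi\leq g$ and $|\nabla_e\chi|\leq|\nabla_eg|$, it follows that
\begin{equation}\label{decay}
0\leq\chi(z)\leq g(z)\leq C[z]^{2-d},\qquad|\nabla_e\chi(z)|\leq C[z]^{1-d}.
\end{equation}
In particular $g(z)\leq C[z]^{-2}$, so $\chi$ and $\nabla_e\chi$ vanish outside a ball of
radius $R=C\kappa$.

(i) We have $h=-\Delta(g-\chi)$, and $g-\chi=\min\{g,\kappa^{-2}\}$ is superharmonic,
being a minimum of two superharmonic functions. Thus $h\geq0$, which gives
\[
D(\chi)=\langle\chi,\delta_0-h\rangle\leq\chi(0).
\]
Because $\chi$ has finite support, $\sum_zh(z)=1$ and
$g*h=g+(\Delta g)*\chi=g-\chi\leq\kappa^{-2}$. Therefore
$W(h)=2d\langle h,g*h\rangle\leq2d\kappa^{-2}$.

(ii) Treating $|y|\leq|z|/2$ and $|y|>|z|/2$ separately, we find
\[
\sum_{y\colon|y|\leq|z|}[y]^{1-d}[y-z]^{2-d}
\leq C[z]^{2-d}\sum_{|y|\leq|z|}[y]^{1-d}+C[z]^{1-d}\sum_{|w|\leq2|z|}[w]^{2-d}
\leq C[z]^{3-d}.
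\]
By symmetry, the sum defining $W(\nabla_e\chi)$ is at most twice its part with
$|y|\leq|z|$. Hence \eqref{decay} yields
\[
\|\chi\|_2^2+W(\nabla_e\chi)\leq C\sum_{|z|\leq R}[z]^{4-2d}
\leq C\sum_{1\leq n\leq R+1}n^{3-d}\leq C\ell(\kappa).\qedhere
\]
\end{proof}

\noindent
{\bf Remark:} Theorem \ref{T1} holds for every irreducible symmetric $q$, with $C$
depending also on $q$ and with the \emph{same} constant $G_d$. Indeed, writing each unit
vector as a sum of steps of $q$ shows that $D\leq C_qD_q$. So \eqref{CS} remains true with
$W$ replaced by a constant multiple of the energy for simple random walk, and \eqref{CS}
is the only place where $W$ is linked to $q$. Thus $G_d$ comes from the motion of the
reactant. It does not turn into the Green function of $q$ when only the kernel of the
catalyst is changed (compare \cite{GHM07}, Section 1.5, Remark 1).

\section{Lyapunov exponents: recurrence and transience}
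\label{S4}

This section proves Theorem \ref{T2}. Part (i) is contained in Proposition \ref{var},
which exhibits $\lambda_p$ as a supremum of affine functions of $\kappa$ with slopes in
$[-4d,0]$. Parts (ii) and (iii) are treated in Sections \ref{S4.1} and \ref{S4.2}.

\subsection{Recurrent kernels: proof of Theorem \ref{T2}(ii)}
\label{S4.1}

\begin{proof}
Let $Q\subset Q'$ be cubes, and let $w(z)$ be the probability that the $q$-walk from $z$
visits $Q$ before it leaves $Q'$. Then $D_q(w)=\sum_{z\in Q}(w-q*w)(z)$. Each summand is
the probability of leaving $Q'$ before returning to $Q$, so $D_q(w)\to0$ as
$Q'\uparrow\Z^d$ by recurrence. Put $\alpha=\arcsin\sqrt\rho$,
$\beta=\alpha+(\frac\pi2-\alpha)w$ and
\[
F(\eta)=\prod_{z\in Q'}\Big[\eta(z)\frac{\sin\beta(z)}{\sin\alpha}
+(1-\eta(z))\frac{\cos\beta(z)}{\cos\alpha}\Big].
\]
Each factor has norm $1$, and $F$ vanishes unless $\eta\equiv1$ on $Q$. Summing over the
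two cases with $\eta(y)\neq\eta(z)$ gives $\|F^{y,z}-F\|^2=2\sin^2(\beta(y)-\beta(z))$, so
that $\cE(F)\leq\frac{\pi^2}4D_q(w)$. The choice $f_x=|Q|^{-1/2}1_Q(x)F$ in
\eqref{sandwich} yields
\[
\lambda_p(\kappa)\geq1-\kappa\,\frac{D(1_Q)}{|Q|}-\frac{\pi^2}4D_q(w).
\]
Let $Q'\uparrow\Z^d$ and then $Q\uparrow\Z^d$.
\end{proof}

\subsection{Transient kernels: proof of Theorem \ref{T2}(iii)}
\label{S4.2}

\begin{proof}
Proposition \ref{lower} with $\chi=\delta_0/(2d\kappa+4)$ gives
$\lambda_p(\kappa)-\rho\geq\sigma^2/(2d\kappa+4)>0$.

Next, let $\pi_n$ be the $n$-step distribution of simple random walk, and take
$\chi=\frac1{2d}\sum_{n=0}^{N-1}\pi_n$, so that $h=\pi_N$. By Proposition \ref{upper},
\[
\limsup_{\kappa\to\infty}\,[\lambda_p(\kappa)-\rho]\leq4p\,W(\pi_N)=4p\,\langle\pi_{2N},G\rangle.
\]
Since $q_t(z)\leq q_t(0)$, dominated convergence shows that $G$ vanishes at infinity. The
right-hand side therefore tends to $0$ as $N\to\infty$. A convex function that exceeds
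$\rho$ everywhere and tends to $\rho$ is strictly decreasing.

Finally, consider the convex function
\[
\Lambda(s)=\limsup_{t\to\infty}\frac1t\log\E\exp\Big[s\int_0^t[\xi_r(0)-\rho]\,dr\Big],
\qquad s\geq0.
\]
It satisfies $\Lambda(0)=0$ and $\Lambda(p)=p\,[\lambda_p(0)-\rho]>0$. The expectation
equals $(1,e^{t(L+s\bar\eta(0))}1)$, so \eqref{lin} with $b=\delta_0$ gives
\[
\Lambda(s)\leq\sup_{\|F\|=1}\big[s\,(F,\bar\eta(0)F)-\cE(F)\big]\leq2G(0)s^2,
\]
the supremum being over cylinder functions. If $\lambda_p(0)=\lambda_{p+1}(0)$, then
$\Lambda$ would be linear on $[0,p+1]$ with positive slope, which contradicts this bound
for small $s$. As in \cite{GHM07}, we conclude that
$\lambda_p(\kappa)\leq\lambda_p(0)<\lambda_{p+1}(0)\leq1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ99}
L.\ Bertini and B.\ Zegarlinski, Coercive inequalities for Kawasaki dynamics: the product
case, Markov Process.\ Related Fields 5 (1999) 125--162.

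\bibitem{GH06}
J.\ G\"artner and F.\ den Hollander, Intermittency in a catalytic random medium,
Ann.\ Probab.\ 34 (2006) 2219--2287.

\bibitem{GHM07}
J.\ G\"artner, F.\ den Hollander and G.\ Maillard, Intermittency on catalysts: symmetric
exclusion, Electron.\ J.\ Probab.\ 12 (2007) 516--573. Our references are to the preprint
arXiv:math/0605657.

\bibitem{GHM09}
J.\ G\"artner, F.\ den Hollander and G.\ Maillard, Intermittency on catalysts:
three-dimensional simple symmetric exclusion, Electron.\ J.\ Probab.\ 14 (2009) 2091--2129.

\bibitem{HO77}
M.\ Hoffmann-Ostenhof and T.\ Hoffmann-Ostenhof, ``Schr\"odinger inequalities'' and
asymptotic behavior of the electron density of atoms and molecules,
Phys.\ Rev.\ A 16 (1977) 1782--1785.

\bibitem{LL10}
G.F.\ Lawler and V.\ Limic, \emph{Random Walk: A Modern Introduction},
Cambridge University Press, Cambridge, 2010.

\bibitem{LT97}
E.H.\ Lieb and L.E.\ Thomas, Exact ground state energy of the strong-coupling polaron,
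Commun.\ Math.\ Phys.\ 183 (1997) 511--519.

\bibitem{LY58}
E.H.\ Lieb and K.\ Yamazaki, Ground-state energy and effective mass of the polaron,
Phys.\ Rev.\ 111 (1958) 728--733.

\bibitem{L85}
T.M.\ Liggett, \emph{Interacting Particle Systems}, Springer, New York, 1985.

\bibitem{P08}
N.\ Privault, Stochastic analysis of Bernoulli processes, Probab.\ Surveys 5 (2008) 435--483.

\end{thebibliography}
\end{document}
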